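\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Haar}{\mu_{\mathrm{Haar}}}

\begin{document}

\title[M\"obius sums and symplectic moments]{M\"obius sums in function fields and symplectic moments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha expressed a geometric average of bounds for M\"obius sums on hyperelliptic curves as an integral over the unitary symplectic group. To study the integral, he derived the asymptotics of all positive moments of the characteristic polynomial from a Riemann--Hilbert theorem of Deift, Its and Krasovsky. We reprove both results in full. Our proof of the moment theorem needs only textbook identities for orthogonal polynomials and the Riemann--Lebesgue lemma. Our proof of the averaging theorem also covers the true limit superior, with no appeal to the theorem that most curves have linearly independent zeros. As a by-product we obtain the growth of order $g^{1/4}$ in the genus that Cha conjectured.
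\end{abstract}

\maketitle

\section{Introduction}

Let $\mu(n)$ be the M\"obius function and put $M(x):=\sum_{n\le x}\mu(n)$. Mertens expected that $|M(x)|<\sqrt x$ for $x>1$. Odlyzko and te Riele \cite{OtR85} showed that he was mistaken, and the true order of $M(x)/\sqrt x$ is still a matter of conjecture; see Ng \cite{Ng04}.

Cha \cite{Cha} took up the same question for a smooth projective curve $C$ of genus $g\ge1$ over $\F_q$. For an effective divisor $E$, let $\mu_C(E)$ be $(-1)^t$ when $E$ is a sum of $t$ distinct prime divisors, and $0$ otherwise. When the zeta function of $C$ has simple zeros, put
\[
M_C(X):=\sum_{\deg E\le X}\mu_C(E),\qquad
B(C):=\limsup_{X\to\infty}\frac{M_C(X)}{q^{(X+1)/2}}.
\]
Cha bounds $B(C)$ by a sum $D(C)$ over the zeros, and then proves two main theorems. The \emph{averaging theorem} \cite[Theorem 3.3]{Cha} identifies a truncated mean of $D(C)$ over hyperelliptic curves, as the field grows, with an integral $\mathcal I(g)$ over $\USp(2g)$. The \emph{moment theorem} \cite[Theorem 4.1]{Cha}, which is his tool for studying $\mathcal I(g)$, gives the asymptotics of all positive real moments of a symplectic characteristic polynomial. These are Theorems \ref{thm:average} and \ref{thm:moment} below.

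Our main simplification concerns the moment theorem. Cha obtains it by specializing a Fisher--Hartwig formula of Deift, Its and Krasovsky \cite{DIK11}, whose proof is a Riemann--Hilbert analysis. Claeys, Glesner, Minakov and Yang \cite{CGMY} write the square of the moment as a Toeplitz determinant times two values of an orthogonal polynomial, and they too use Riemann--Hilbert asymptotics. The Toeplitz factor alone can also be taken from Widom's theorem \cite{Wid73}, for which there are operator-theoretic approaches \cite{BS85} and probabilistic ones \cite{BF,CMNN}. All these works are far more general than ours, and each develops substantial machinery.

In \S\ref{sec:RMT} we start from the identity of \cite{CGMY}, which we reprove, and evaluate its factors directly. There is one estimate on orthogonal polynomials, Lemma \ref{lem:bound}: suitably normalized, they are bounded and tend to $1$ in $L^2$. It follows from their minimizing property. Two applications of the Christoffel--Darboux formula then finish the proof. We never need the behavior of the polynomials near the zeros of the weight, and we quote no limit theorem for determinants or orthogonal polynomials.

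The averaging theorem is treated in \S\S\ref{sec:formula}--\ref{sec:family}. Like Cha, we deduce it from the equidistribution theorem of Deligne and Katz--Sarnak, and for $D(C)$ our argument is only a condensed form of his. The gain here is in passing to $B(C)$. Cha and Humphries \cite{Hum} relate $B(C)$ to $D(C)$ by the theorem that most curves in the family have linearly independent zeros, which rests on mod-$\ell$ monodromy and the work of Chavdarov \cite{Chav97} and Kowalski \cite{Kow08}. We replace that theorem by a semicontinuity argument of a few lines.

Finally, Corollary \ref{cor:I} proves the asymptotic formula for $\mathcal I(g)$ left open in \cite{Cha}. It also follows from the uniform estimates of \cite{CGMY}. Our derivation uses the classical strong Szeg\H{o} theorem, which plays no part in the two main proofs.

\subsection*{Sources of the ideas}
The treatment of level sets in Lemma \ref{lem:ae} is that of Humphries \cite{Hum}. Bounds like Lemma \ref{lem:bound} are known for generalized Jacobi weights from the work of Badkov and Nevai, and the device of moving a distance $1/n$ into the disc goes back to Geronimus \cite{Ger61}. Lemma \ref{lem:point} adapts the proof of Dini's test. The covariance formula \eqref{eq:cov} is standard; for smooth test functions it was combined with the Christoffel--Darboux formula by Br\'ezin and Zee \cite{BZ93} and by Pastur \cite{Pas06}. The step we have not seen elsewhere is to apply it to the mixed derivative in the exponents of two \emph{different} singularities, where the resulting kernel is still integrable. The upper bound in Corollary \ref{cor:I} uses an argument of Szeg\H{o} and Lenard \cite{Len72}.

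\section{An exact formula and linear independence}\label{sec:formula}

We list the eigenangles of $U\in\USp(2g)$ as $\theta_1,\dots,\theta_g\in[0,\pi]$ and $\theta_{g+j}=-\theta_j$, and write $\mathcal Z_U(\theta):=\det(I-U\ee^{-\ii\theta})$. If the eigenvalues are distinct, define
\[
c_j:=\prod_{k\ne j}\bigl(1-\ee^{\ii(\theta_k-\theta_j)}\bigr)^{-1},\qquad
\varphi(U):=\sum_{j=1}^{2g}\frac1{|\mathcal Z_U'(\theta_j)|}=\sum_{j=1}^{2g}|c_j|,
\]
and, for integers $X\ge0$,
\[
t_X(U):=-\sum_{j=1}^{2g}c_j\ee^{\ii(X-1)\theta_j},\qquad
\beta(U):=\limsup_{X\to\infty}t_X(U).
\]
Here $t_X$ is real, since $c_{g+j}=\overline{c_j}$. If $U$ has a repeated eigenvalue, set $\varphi(U):=\infty$. Then $\varphi$ is continuous as a map to $(0,\infty]$.

By Weil's theorem, the zeta function of $C/\F_q$ is
\[
Z_C(u)=\frac{\prod_{j=1}^{2g}(1-\gamma_ju)}{(1-u)(1-qu)},\qquad \gamma_j=\sqrt q\,\ee^{\ii\theta_j},
\]
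where the $\theta_j$ are the eigenangles of a conjugacy class $\vartheta_C$ of $\USp(2g)$. When the $\gamma_j$ are distinct, Cha's bound is
\[
D(C):=\frac1{\sqrt q}\sum_{j=1}^{2g}\left|\frac{\gamma_j}{Z_C'(\gamma_j^{-1})}\,\frac{\gamma_j}{\gamma_j-1}\right|.
\]

\begin{proposition}\label{prop:compare}
If the $\gamma_j$ are distinct, then $|D(C)-\varphi(\vartheta_C)|$ and $|B(C)-\beta(\vartheta_C)|$ are both at most $q^{-1/2}\varphi(\vartheta_C)$.
\end{proposition}

\begin{proof}
The Euler product and partial fractions give
\[
\sum_{X\ge0}M_C(X)u^X=\frac1{(1-u)Z_C(u)}=\sum_{j=1}^{2g}\frac{c_j(1-q/\gamma_j)}{1-\gamma_ju}.
\]
Comparing coefficients, and then residues at $u=\gamma_j^{-1}$, we find
\[
\frac{M_C(X)}{q^{(X+1)/2}}=\sum_jc_j(q^{-1/2}-\ee^{-\ii\theta_j})\ee^{\ii X\theta_j},
\qquad
D(C)=\sum_j|c_j|\,|q^{-1/2}-\ee^{-\ii\theta_j}|.
\]
Deleting $q^{-1/2}$ changes either sum by at most $q^{-1/2}\sum_j|c_j|$.
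\end{proof}

For $T>0$, let $\varphi^T$ and $\beta^T$ agree with $\varphi$ and $\beta$ on $\{\varphi\le T\}$ and vanish elsewhere. Both are Borel functions bounded by $T$.

\begin{lemma}\label{lem:ae}
At Haar-almost every point, $\varphi^T$ and $\beta^T$ are continuous and equal.
\end{lemma}

\begin{proof}
The eigenangles have a density on the chamber $0<\theta_1<\dots<\theta_g<\pi$; see \eqref{eq:weyl}. On this chamber $\varphi$ is real analytic and unbounded, so $\{\varphi=T\}$ is a null set. It therefore suffices to show that $\beta$ is continuous and equal to $\varphi$ at almost every point.

The powers of an element of a compact torus return arbitrarily close to the identity infinitely often. Hence $\beta=\sup_Xt_X$, and $\beta$ is lower semicontinuous on $\{\varphi<\infty\}$. As $\beta\le\varphi$ and $\varphi$ is continuous, $\beta$ is continuous wherever $\beta=\varphi$. For almost every $U$, the numbers $\theta_1,\dots,\theta_g,\pi$ are linearly independent over $\mathbb Q$. By Kronecker's theorem the points $(\ee^{\ii X\theta_j})_{j\le g}$ are then dense in the torus, and so $\beta(U)=\varphi(U)$.
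\end{proof}

\section{The average over hyperelliptic curves}\label{sec:family}

Fix $g\ge1$ and an odd prime power $q$. Let $\mathcal H_n=\mathcal H_{2g+1}(\F_{q^n})$ be the set of monic squarefree $f\in\F_{q^n}[x]$ of degree $2g+1$, and let $C_f/\F_{q^n}$ be the smooth projective model of $y^2=f(x)$. The equidistribution theorem \cite[Theorem 10.8.2]{KS99} states that
\begin{equation}\label{eq:equi}
\lim_{n\to\infty}\frac1{\#\mathcal H_n}\sum_{f\in\mathcal H_n}F(\vartheta_{C_f})=\int_{\USp(2g)}F\dd\Haar
\end{equation}
for every continuous class function $F$, where $\Haar$ has mass one. By the portmanteau theorem, \eqref{eq:equi} extends to bounded Borel class functions that are continuous almost everywhere.

Let $D^T(C)$ and $B^T(C)$ equal $D(C)$ and $B(C)$ if $\varphi(\vartheta_C)\le T$, and $0$ otherwise.

\begin{theorem}[cf.~Theorem 3.3 in \cite{Cha}, and \cite{Hum}]\label{thm:average}
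We have
\[
\lim_{T\to\infty}\lim_{n\to\infty}\frac1{\#\mathcal H_n}\sum_{f\in\mathcal H_n}D^T(C_f)
=\mathcal I(g):=\int_{\USp(2g)}\varphi\dd\Haar,
\]
and the same is true with $B^T$ in place of $D^T$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compare}, $D^T(C_f)$ and $B^T(C_f)$ are within $Tq^{-n/2}$ of $\varphi^T(\vartheta_{C_f})$ and $\beta^T(\vartheta_{C_f})$ respectively. By Lemma \ref{lem:ae} and \eqref{eq:equi}, the inner limit is $\int\varphi^T\dd\Haar$ in both cases. Monotone convergence completes the proof.
\end{proof}

\section{Moments of symplectic characteristic polynomials}\label{sec:RMT}

Let $G$ denote the Barnes function, so that $G(1)=1$ and $G(x+1)=\Gamma(x)G(x)$.

\begin{theorem}[Theorem 4.1 in \cite{Cha}]\label{thm:moment}
Let $s>0$ be real and let $0<\theta<\pi$. Then, as $N\to\infty$,
\[
S_N(\theta):=\int_{\USp(2N)}|\mathcal Z_U(\theta)|^{2s}\dd\Haar(U)
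\sim N^{s^2}2^{-s}(\sin\theta)^{-s(s+1)}\frac{G(1+s)^2}{G(1+2s)}.
\]
\end{theorem}

We first recall the standard facts used in the proof. By Weyl's formula \cite[(5.0.4)]{KS99}, the density of the eigenangles on $[0,\pi]^N$ is
\begin{equation}\label{eq:weyl}
\rho_N=\frac1{N!(2\pi)^N}\prod_j(2\sin\theta_j)^2\prod_{j<k}(2\cos\theta_j-2\cos\theta_k)^2,
\end{equation}
which is a constant multiple of $(\det[\sin k\theta_j]_{j,k=1}^N)^2$.

Let $m$ be the uniform probability measure on the unit circle $\T$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(m)$. For a continuous weight $w\ge0$, not identically zero, let $\langle\cdot,\cdot\rangle_w$ be the inner product of $L^2(w\dd m)$. Let $\Phi_n$ be the monic orthogonal polynomials, and put
\[
\Phi_n^*(z):=z^n\overline{\Phi_n(1/\bar z)},\qquad
d_n:=\langle\Phi_n,\Phi_n\rangle_w,\qquad
\Delta_n:=d_0d_1\cdots d_n.
\]
Thus $\Delta_n$ is the Gram determinant of $1,z,\dots,z^n$. The following elementary facts are in \cite[Chapter XI]{Sze75} and \cite[Chapters 1--2]{Sim05}.

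\begin{enumerate}
\item[(O1)] $\Phi_n^*$ is orthogonal to $z,\dots,z^n$ and has no zeros in the unit disc. It minimizes $\langle p,p\rangle_w$ among polynomials with $\deg p\le n$ and $p(0)=1$, and the minimum is $d_n$.
\item[(O2)] If $w(\bar z)=w(z)$, then the $\Phi_n$ have real coefficients and
\[
\Phi_{n+1}=z\Phi_n-\alpha_n\Phi_n^*,\qquad d_{n+1}=(1-\alpha_n^2)d_n,
\]
where $\alpha_n=\langle z\Phi_n,\Phi_n^*\rangle_w/d_n=-\Phi_{n+1}(0)$.
\item[(O3)] (Christoffel--Darboux.) For $x\bar z\ne1$,
\[
\sum_{k=0}^n\frac{\Phi_k(x)\overline{\Phi_k(z)}}{d_k}
=\frac{\Phi_n^*(x)\overline{\Phi_n^*(z)}-x\bar z\,\Phi_n(x)\overline{\Phi_n(z)}}{d_n(1-x\bar z)}.
\]
\end{enumerate}

Our weights are the following. With $\zeta:=\ee^{\ii\theta}$ and $0\le a,b\le s$, set
\[
h(z):=(1-\bar\zeta z)^a(1-\zeta z)^b,\qquad w=w_{a,b}:=|h|^2.
\]
We use principal branches, so $h$ is holomorphic in the disc, continuous on its closure, and $h(0)=1$. We write $\Delta_n(a,b)$ when the exponents matter.

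\subsection{Two exact formulas}
Both formulas are known, the first from \cite[Proposition 1.1]{CGMY} and the second from \cite{BS85,KSn00}. We include short proofs.

\begin{lemma}\label{lem:square}
For $a=b=s$ we have $S_N(\theta)^2=\Delta_{2N-1}\,\Phi_{2N}^*(1)\,\Phi_{2N}^*(-1)$.
\end{lemma}

\begin{proof}
Here $w(\bar z)=w(z)$ and $|\mathcal Z_U(\theta)|^{2s}=\prod_{j\le N}w(\ee^{\ii\theta_j})$. Expanding the squared determinant in Weyl's density (Andr\'eief's identity) gives
\[
S_N(\theta)=\det\bigl[\tfrac12\langle z^j-z^{-j},z^k-z^{-k}\rangle_w\bigr]_{j,k=1}^N,
\]
the constant being fixed by the case $w=1$. The Laurent polynomial $\sigma_j:=z^{-j}(z\Phi_{2j-1}-\Phi_{2j-1}^*)$ has top term $z^j$, is odd under $z\mapsto1/z$, and is orthogonal to $z^k$ for $|k|<j$. So the $\sigma_j$ are the Gram--Schmidt orthogonalization of the $z^j-z^{-j}$, and
\[
S_N(\theta)=\prod_{j=1}^N\tfrac12\langle\sigma_j,\sigma_j\rangle_w=\prod_{j=1}^Nd_{2j-1}(1-\alpha_{2j-1}).
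\]
Since $\Phi_n^*(\pm1)=(\pm1)^n\Phi_n(\pm1)$, the recurrence (O2) at $z=\pm1$ gives
\[
\Phi_{2N}^*(1)\Phi_{2N}^*(-1)=\prod_{j=1}^N(1-\alpha_{2j-2}^2)(1-\alpha_{2j-1})^2.
\]
Multiply by $\Delta_{2N-1}=\prod_jd_{2j-2}d_{2j-1}$ and use $d_{2j-2}(1-\alpha_{2j-2}^2)=d_{2j-1}$.
\end{proof}

\begin{lemma}\label{lem:one}
For the weights $w_{a,0}$ and $w_{0,a}$,
\[
d_n=\frac{\Gamma(n+1)\Gamma(n+1+2a)}{\Gamma(n+1+a)^2}.
\]
Hence $d_n=1+O(1/(n+1))$ uniformly in $a\in[0,s]$, and
\[
\Delta_n\sim n^{a^2}G(1+a)^2/G(1+2a).
\]
\end{lemma}

\begin{proof}
After a rotation, $w=|1-z|^{2a}$. For $z=\ee^{\ii t}$ let $\partial:=-\ii\,\mathrm d/\mathrm dt$. The function $(1-z)w$ is $C^1$ on $\T$, with $\partial[(1-z)w]=-(a+(a+1)z)w$. So the identity $\int\partial[(1-z)w\,\Phi_n\overline{\Phi_n^*}]\dd m=0$ reads
\[
\langle(a+(a+1)z)\Phi_n,\Phi_n^*\rangle_w
=\langle(z-z^2)\Phi_n',\Phi_n^*\rangle_w+\langle\Phi_n,(1-z)(\Phi_n^*)'\rangle_w.
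\]
The coefficient of $z^n$ in $\Phi_n^*$ is $-\alpha_{n-1}$, where $\alpha_{-1}:=-1$. Using orthogonality and dividing by $d_n$, we get
\[
-a\alpha_{n-1}+(a+1)\alpha_n=-n\alpha_n+n\alpha_{n-1}.
\]
Thus $\alpha_n=-a/(n+1+a)$. The formula for $d_n$ follows from (O2) and the beta integral $d_0=\Gamma(1+2a)/\Gamma(1+a)^2$. Consequently
\[
\Delta_n=\frac{G(1+a)^2}{G(1+2a)}\cdot\frac{G(n+2)G(n+2+2a)}{G(n+2+a)^2}.
\]
The two estimates follow from Stirling's formula and its analogue $\log G(x+1)=(\frac{x^2}2-\frac1{12})\log x-\frac34x^2+\frac x2\log2\pi+\mathrm{const}+o(1)$.
\end{proof}

\subsection{A uniform bound}
For general $a,b\in[0,s]$, put $\psi_n:=h\Phi_n^*$.

\begin{lemma}\label{lem:bound}
There is a constant $K$, depending only on $s$, such that
\[
d_n-1=\|\psi_n-1\|^2\le\frac K{n+1}\qquad\text{and}\qquad\|\psi_n\|_\infty\le K.
\]
\end{lemma}

\begin{proof}
If $p$ is a polynomial with $p(0)=1$, then $\int hp\dd m=1$, so
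\begin{equation}\label{eq:pyth}
\langle p,p\rangle_w=1+\|hp-1\|^2.
\end{equation}
By (O1), $d_n-1=\|\psi_n-1\|^2\le\|hp-1\|^2$ for all such $p$ of degree at most $n$.

Next we show that the first bound implies the second. Let $z\in\T$ and $r:=(n+1)/(n+2)$. Cauchy--Schwarz, applied to the Taylor series of $\psi_n-1$, gives $|\psi_n(rz)-1|\le\sqrt{n+1}\,\|\psi_n-1\|$. By (O1), $|\psi_n(z)|$ is a product of nonnegative powers of factors $|1-\lambda z|$ with $|\lambda|\le1$, of total exponent at most $n+2s$. Each factor satisfies $r|1-\lambda z|\le|1-\lambda rz|$, because $1-\lambda rz=r(1-\lambda z)+(1-r)$ and $\operatorname{Re}(1-\lambda z)\ge0$. Therefore
\[
|\psi_n(z)|\le r^{-n-2s}|\psi_n(rz)|\le4^s\ee\,\bigl(1+\sqrt{n+1}\,\|\psi_n-1\|\bigr).
\]

Together with Lemma \ref{lem:one}, this proves both bounds when $ab=0$. In general, let $\psi^{(1)}$ and $\psi^{(2)}$ be the functions $\psi_{\lfloor n/2\rfloor}$ for $w_{a,0}$ and $w_{0,b}$. Their product is $hp$ with $\deg p\le n$ and $p(0)=1$. Hence
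\[
\|\psi_n-1\|\le\|\psi^{(1)}\psi^{(2)}-1\|
\le\|\psi^{(2)}\|_\infty\|\psi^{(1)}-1\|+\|\psi^{(2)}-1\|\ll_s(n+1)^{-1/2}.
\]
This is the first bound, and the second follows as before.
\end{proof}

\subsection{Two limits}
Put $\chi_n:=zh\Phi_n$ and $\eta:=h/\bar h$. On $\T\setminus\{\zeta,\bar\zeta\}$ we have
\begin{equation}\label{eq:chi}
\chi_n=z^{n+1}\eta\,\overline{\psi_n},\qquad|\eta|=1.
\end{equation}
The functions $u_k:=h\Phi_k/\sqrt{d_k}$ are orthonormal in $L^2(m)$. By (O3), the projection onto the span of $u_0,\dots,u_n$ has kernel
\begin{equation}\label{eq:CD}
L_n(x,z):=\sum_{k=0}^nu_k(x)\overline{u_k(z)}
=\frac{\psi_n(x)\overline{\psi_n(z)}-\chi_n(x)\overline{\chi_n(z)}}{d_n(1-x\bar z)}.
\end{equation}

\begin{lemma}\label{lem:point}
If $x\in\T\setminus\{\zeta,\bar\zeta\}$, then $\psi_n(x)\to1$.
\end{lemma}

\begin{proof}
The mean value property gives $\int L_n(x,z)\dd m(z)=L_n(x,0)=\psi_n(x)/d_n$. Since $h$ is a multiple of $u_0$, we also have $\int L_n(x,z)h(z)\dd m(z)=h(x)$. Divide the second identity by $h(x)$, subtract it from the first, and use \eqref{eq:CD}:
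\[
\psi_n(x)-d_n=\psi_n(x)\langle v,\psi_n\rangle-\chi_n(x)\langle v,\chi_n\rangle,
\qquad v(z):=z\,\frac{1-h(z)/h(x)}{z-x}.
\]
As $h$ is holomorphic near $x$, the function $v$ is holomorphic in the disc and continuous on its closure. By Lemma \ref{lem:bound}, $\langle v,\psi_n\rangle\to\langle v,1\rangle=v(0)=0$. Likewise $\langle v,\chi_n\rangle=\langle v,z^{n+1}\eta\rangle+o(1)$, which tends to $0$ by the Riemann--Lebesgue lemma. Finally, $|\chi_n(x)|=|\psi_n(x)|\le K$ and $d_n\to1$.
\end{proof}

Differentiating $w_{a,b}$ in $a$ or in $b$ multiplies it by $\ell_1(z):=\log|1-\bar\zeta z|^2$ or by $\ell_2(z):=\log|1-\zeta z|^2$. Define
\[
\kappa(x,z):=\frac{(\ell_1(x)-\ell_1(z))(\ell_2(x)-\ell_2(z))}{|x-z|^2}.
\]
Double integrals below are over $\T^2$, with respect to $m\times m$.

\begin{lemma}\label{lem:kernel}
The function $\kappa$ is integrable, and $\iint\kappa=-2\log(2\sin\theta)$.
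\end{lemma}

\begin{proof}
Since $\log(1+t)\le\frac32t^{2/3}$ for $t\ge0$, we have
\[
|\ell_1(x)-\ell_1(z)|\le3|x-z|^{2/3}\bigl(|x-\zeta|^{-2/3}+|z-\zeta|^{-2/3}\bigr),
\]
and similarly for $\ell_2$. So $|\kappa|/9$ is at most the sum of the four terms
\[
|x-z|^{-2/3}\,|y-\zeta|^{-2/3}\,|y'-\bar\zeta|^{-2/3},\qquad y,y'\in\{x,z\}.
\]
Because $\zeta\ne\bar\zeta$, at most two of the three factors are singular at any point, and then along transversal lines. In suitable local coordinates each term is therefore $O(|t_1t_2|^{-2/3})$, which is integrable.

For $0<r<1$, define $\kappa_r$ in the same way from the smooth functions $\ell_i(rz)$. On $\T$ we have $\ell_i(rz)=\log((1-r)^2+r\ee^{\ell_i(z)})$, a $1$-Lipschitz function of $\ell_i(z)$. Hence $|\kappa_r|\le|\kappa|$, and $\iint\kappa_r\to\iint\kappa$ as $r\to1$. The quotient $(x^j-z^j)/(x-z)$ is, up to sign, a sum of $|j|$ distinct monomials of total degree $j-1$. These quotients are thus orthogonal for $j\in\mathbb Z$, with squared norms $|j|$. Inserting $\ell_1(rz)=-\sum_{j\ne0}r^{|j|}\zeta^{-j}z^j/|j|$ and the corresponding series for $\ell_2$, we get
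\[
\iint\kappa_r=\sum_{j\ne0}\frac{r^{2|j|}\zeta^{-2j}}{|j|}=-2\log|1-r^2\zeta^2|.
\]
Let $r\to1$ and note that $|1-\zeta^2|=2\sin\theta$.
\end{proof}

\begin{proposition}[a case of Widom's theorem \cite{Wid73}]\label{prop:two}
As $n\to\infty$,
\[
\frac{\Delta_n(s,s)}{\Delta_n(s,0)\,\Delta_n(0,s)}\longrightarrow(2\sin\theta)^{-2s^2}.
\]
\end{proposition}

\begin{proof}
Fix $(a,b)$. Let $A$ be the Gram matrix of the polynomials $\Phi_k/\sqrt{d_k}$, $k\le n$, which we hold fixed while the exponents in the weight vary. Then $\det A$ is a constant multiple of $\Delta_n$, and $A=I$ at $(a,b)$. We may differentiate its entries under the integral sign, since the weights are uniformly bounded and $\ell_1,\ell_2\in L^2(m)$. At $(a,b)$ this gives
\begin{align}
\partial_a\partial_b\log\Delta_n&=\tr(\partial_a\partial_bA)-\tr(\partial_aA\,\partial_bA)\notag\\
&=\int\ell_1(x)\ell_2(x)L_n(x,x)\dd m(x)-\iint\ell_1(x)\ell_2(z)|L_n(x,z)|^2\notag\\
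&=\frac12\iint\kappa(x,z)\,\bigl|(1-x\bar z)L_n(x,z)\bigr|^2.\label{eq:cov}
\end{align}
In the last step we used $L_n(x,x)=\int|L_n(x,z)|^2\dd m(z)$ and symmetrized in $x$ and $z$.

By \eqref{eq:chi}, \eqref{eq:CD} and Lemma \ref{lem:bound}, the last factor in \eqref{eq:cov} is at most $4K^4$, and its difference from
\[
\bigl|1-(x\bar z)^{n+1}\eta(x)\overline{\eta(z)}\bigr|^2
=2-2\operatorname{Re}\bigl((x\bar z)^{n+1}\eta(x)\overline{\eta(z)}\bigr)
\]
tends to $0$ in measure. As $\kappa$ is integrable, this difference contributes $o(1)$ by dominated convergence. The oscillating term contributes $o(1)$ by the Riemann--Lebesgue lemma on $\T^2$. So $\partial_a\partial_b\log\Delta_n\to\iint\kappa$ for each $(a,b)$, with the uniform bound $2K^4\iint|\kappa|$. Since $\Delta_n(0,0)=1$, integration over the exponents yields
\[
\log\frac{\Delta_n(s,s)}{\Delta_n(s,0)\Delta_n(0,s)}
=\int_0^s\!\!\int_0^s\partial_a\partial_b\log\Delta_n\dd a\dd b\longrightarrow s^2\iint\kappa.
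\]
Now apply Lemma \ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Take $a=b=s$. Then $h(1)h(-1)=(2\sin\theta)^{2s}$, so Lemma \ref{lem:square} becomes
\begin{equation}\label{eq:final}
S_N(\theta)^2=(2\sin\theta)^{-2s}\,\psi_{2N}(1)\,\psi_{2N}(-1)\,\Delta_{2N-1}(s,s).
\end{equation}
By Lemma \ref{lem:point}, $\psi_{2N}(\pm1)\to1$. By Proposition \ref{prop:two} and Lemma \ref{lem:one},
\[
\Delta_{2N-1}(s,s)\sim(2\sin\theta)^{-2s^2}\left((2N)^{s^2}\frac{G(1+s)^2}{G(1+2s)}\right)^2.
\]
Taking square roots in \eqref{eq:final} proves the theorem.
\end{proof}

\subsection{The average in large genus}
The constant in Lemma \ref{lem:bound} does not depend on $\theta$. This lets us justify the exchange of limit and integral discussed in \cite[Remark 4.2]{Cha}. Below, $\mathrm B$ is Euler's beta function.

\begin{corollary}\label{cor:I}
As $N\to\infty$, we have $\mathcal I(N)\sim\sqrt2\,G(\frac12)^2\,\mathrm B(\frac58,\frac12)\,N^{1/4}$.
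\end{corollary}

\begin{proof}
Take $a=b=s=\frac12$. We first repeat Cha's reduction to a moment. If $U_0\in\USp(2N-2)$ has eigenangles $\pm\theta_1,\dots,\pm\theta_{N-1}$, then $|\mathcal Z_U'(\theta_N)|=2\sin\theta_N\,|\mathcal Z_{U_0}(\theta_N)|$. Moreover \eqref{eq:weyl} gives $\rho_N=|\mathcal Z_U'(\theta_N)|^2\rho_{N-1}/(2\pi N)$. The $2N$ terms of $\varphi$ have equal integrals, so
\begin{equation}\label{eq:I}
\mathcal I(N)=\frac2\pi\int_0^\pi S_{N-1}(\theta)\sin\theta\dd\theta.
\end{equation}

The strong Szeg\H{o} theorem \cite[Chapter 6]{Sim05} says that if $V=\sum_{j\ne0}V_jz^j$ is real and smooth, then the determinants $\Delta_n$ of the weight $\ee^V$ tend to $\exp\sum_{j\ge1}j|V_j|^2$. For $\ee^V=|h(rz)|^2$ with $0<r<1$, the limit is $(1-r^2)^{-1/2}|1-r^2\zeta^2|^{-1/2}$. These determinants increase with $n$, because \eqref{eq:pyth} applies to $h(rz)$ and shows that $d_n\ge1$.

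For $y\in\T$ we have $|1-ry|^2\ge r|1-y|^2$. Hence $w(z)\le r^{-1}|h(rz)|^2$, and likewise $|1-r^2\zeta^2|\ge2r\sin\theta$. Gram determinants are monotone in the weight, so the choice $r^2=N/(N+1)$ gives
\[
\Delta_{2N-1}(\tfrac12,\tfrac12)\le r^{-2N}(1-r^2)^{-1/2}(2r\sin\theta)^{-1/2}
\le\ee\,(N+1)^{1/2}(\sin\theta)^{-1/2}.
\]
By \eqref{eq:final} and Lemma \ref{lem:bound}, $S_N(\theta)\ll N^{1/4}(\sin\theta)^{-3/4}$ uniformly in $\theta$. Dominated convergence in \eqref{eq:I}, together with Theorem \ref{thm:moment}, now yields
\[
N^{-1/4}\mathcal I(N)\longrightarrow\frac{\sqrt2}\pi\,G(\tfrac32)^2\int_0^\pi(\sin\theta)^{1/4}\dd\theta
=\sqrt2\,G(\tfrac12)^2\,\mathrm B(\tfrac58,\tfrac12).\qedhere
\]
\end{proof}

\end{document}
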